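\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Prop}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp multiplicative inequalities with $\BMO$:\\ the full range of exponents and other norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best constant in the inequality
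$$\int|\vf|^r\le C^r\|\vf\|_{\BMO}^{r-p}\int|\vf|^p$$
is known for $1\le p<r$ and the quadratic $\BMO$-norm in dimension one. We compute it for all $0\le p<r<\infty$. The same constant is sharp on $\R^n$ for the Poisson and heat norms. On a cube of dimension $n\ge2$ it fails for every pair $(p,r)$. For the $L^q$-based norms, we show that the truncated logarithm is extremal for all $p\ge1$ and all large $r$ exactly when $q_0\le q\le4$, where $1<q_0<3/2$. This gives the sharp constant for these parameters.
\end{abstract}

\section{Introduction}

We study the best constant in the inequality
\begin{equation}\label{main}
\int|\vf|^r\le C^r\,\|\vf\|_{\BMO}^{r-p}\int|\vf|^p,\qquad 0\le p<r<\infty .
\end{equation}
For $p>0$ this is the multiplicative inequality $\|\vf\|_{L^r}\le C\|\vf\|_{L^p}^{p/r}\|\vf\|_{\BMO}^{1-p/r}$. We set $0^0=0$, so for $p=0$ the last integral is the measure of $\{\vf\ne0\}$. The real function $\vf$ is defined either on an interval or on the circle, where it has zero mean, or on the line, where $\int|\vf|^p<\infty$. Denoting the average over $J$ by $\av{\cdot}{J}$, we put
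\begin{equation}\label{norm}
\|\vf\|_{\BMO^q}^q=\sup_J\av{|\vf-\av{\vf}{J}|^q}{J},\qquad 1\le q<\infty,
\end{equation}
where $J$ runs over subintervals. The symbol $\BMO$ stands for $\BMO^2$.

Slavin and Vasyunin~\cite{SV} found the best constant for $1\le p\le2\le r$. Stolyarov, Vasyunin, and Zatitskiy~\cite{SVZ} treated all $p\ge1$, $r\ge2$, and Vasyunin, Zatitskiy, and Zlotnikov~\cite{VZZ} settled the case $1\le p<r<2$. These papers construct Bellman functions for the quadratic norm and $p\ge1$. We work instead with linear inequalities for the distribution of $|\vf|$, which are available for all $p$ and $q$.

The answer is expressed through two families of probability measures on $(0,\infty)$:
\begin{align*}
\mu_a&=\tfrac a2\,\delta_a+\big(1-\tfrac a2\big)e^{a-t}\mathbf 1_{(a,\infty)}(t)\,dt,&&0\le a\le2,\\
\mu^\xi&=e^{-t}\mathbf 1_{(0,\xi)}(t)\,dt+\tfrac12e^{-\xi}(\delta_\xi+\delta_{\xi+2}),&&\xi>0 .
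\end{align*}
We also need the function $\vartheta(s)=\int_0^\infty(1+t/2)^se^{-t}\,dt-s$.

\begin{Th}\label{T1}
Let $0\le p<r<\infty$. The best constant $C(p,r)$ in~\eqref{main} is the same for an interval, the circle, and the line, and
$$
C^r(p,r)=\begin{cases}
\displaystyle\max_{0\le a\le2}\ \int t^r\,d\mu_a\Big/\int t^p\,d\mu_a,& p<1,\ r>2;\\[2mm]
2^{r-p},& p\le1,\ r\le2;\\[1mm]
\Gamma(r+1)/\Gamma(p+1),& p\ge1,\ r\ge2;\\[1mm]
\displaystyle\max_{\xi>0}\ \int t^r\,d\mu^\xi\Big/\int t^p\,d\mu^\xi,& 1<p<r<2.
\end{cases}
$$
In the first case the maximum equals $2^{r-p}$ if $\vartheta(r)\le\vartheta(p)$. Otherwise it is larger and is attained inside $(0,2)$.
\end{Th}

\begin{Rem}
The part $p\ge1$ is the result of~\cite{SV,SVZ,VZZ}; it receives a short proof here. The part $p<1$ is new. For example, $\int t^3d\mu_a=6+3a-a^3/2$, which gives the sharp estimate
$$\int|\vf|^3\le(6+2\sqrt2)\,\|\vf\|_{\BMO}^3\,|\{\vf\ne0\}|.$$
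\end{Rem}

Let $C_q(p,r)$ be the best constant in~\eqref{main} with the $\BMO^q$-norm. It is again the same for the three domains (Theorem~\ref{Tred}). The norm of $\log_+(1/x)$ on the half-line is
$$\omega_q=\Big(\int_0^\infty|t-1|^qe^{-t}\,dt\Big)^{1/q}.$$
By~\cite{Ko,Sl,SV2}, this number is the John--Nirenberg constant of $\BMO^q$ for every $q\ge1$. One may therefore expect that, at least for large $r$,
\begin{equation}\label{gamma}
C_q^r(p,r)=\frac{\Gamma(r+1)}{\Gamma(p+1)}\,\omega_q^{\,p-r}.
\end{equation}
The next theorem determines the values of $q$ for which this is so.

\begin{Th}\label{T2}
There is a number $q_0\in(1,\frac32)$ with the following properties.
\begin{enumerate}
\item[\textup{1)}] If $q_0\le q\le4$, then there is $r_0(q)$ such that~\eqref{gamma} holds whenever $r\ge r_0(q)$ and $1\le p<r$. For $q=4$ it also holds whenever $r\ge5$ and $4\le p<r$.
\item[\textup{2)}] If $1\le q<q_0$ or $q>4$, then the left-hand side of~\eqref{gamma} is strictly larger than the right-hand side for all $1\le p<r$.
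\end{enumerate}
\end{Th}

We do not estimate $r_0(q)$, but Proposition~\ref{crit} gives a necessary and sufficient condition for~\eqref{gamma} for each triple $(p,q,r)$ with $p\ge1$. Where~\eqref{gamma} fails and $q\ne2$, we only have the variational formula~\eqref{LP}.

We turn to higher dimensions. Let $X$ be a random vector in $\R^n$ whose density $\Phi$ is the Poisson kernel or the heat kernel. The corresponding Garsia-type norm is given by
$$\|\vf\|_\Phi^2=\sup_{y\in\R^n,\ t>0}\Var\vf(y+tX).$$
Using the method of~\cite{SlZ}, the authors of~\cite{VZZ} proved~\eqref{main} for this norm with the constant $C(p,r)$, $p\ge1$. They did not claim sharpness.

\begin{Th}\label{T3}
For all $n\ge1$ and $0\le p<r<\infty$, the best constant in~\eqref{main} on $\R^n$ with the norm $\|\cdot\|_\Phi$ equals $C(p,r)$.
\end{Th}

For functions of zero mean on a cube, with $J$ in~\eqref{norm} running over subcubes, Theorem~1.5 of~\cite{VZZ} gives the constant $C(p,r)$ times a factor depending on~$n$. The John--Nirenberg inequality on cubes is now known to be dimension-free~\cite{X}, so it is natural to ask whether this factor can be removed altogether. It never can.

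\begin{Th}\label{T4}
For all $n\ge2$ and $0\le p<r<\infty$, the best constant in~\eqref{main} for functions of zero mean on an $n$-dimensional cube is strictly larger than $C(p,r)$.
\end{Th}

In Section~\ref{S2} we pass to an optimization problem for measures, and in Section~\ref{S3} we solve it for $q=2$. Section~\ref{S4} transfers the optimizers to the circle and the line. Theorem~\ref{T2} is proved in Section~\ref{S5}, with one calculation postponed to the Appendix. Theorems~\ref{T3} and~\ref{T4} are proved in Section~\ref{S6}.

\section{Optimization problem}\label{S2}

Fix $q\ge1$. For $\lambda>0$ put
$$K_\lambda(y)=|y-\lambda|^q-1+\frac{\lambda^q-1}{\lambda}(y-\lambda).$$
Let $\M_q$ be the set of non-zero finite measures $\mu$ on $(0,\infty)$ that have finite moments of all positive orders and satisfy
\begin{equation}\label{cone}
\int K_\lambda\big((t-s)_+\big)\,d\mu(t)\le0\qquad\text{for all } s\ge0,\ \lambda>0.
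\end{equation}
For $q=2$ we have $K_\lambda(y)=y^2-(\lambda+\lambda^{-1})y$, so~\eqref{cone} reduces to
\begin{equation}\label{cone2}
\int\big[(t-s)_+^2-2(t-s)_+\big]\,d\mu(t)\le0,\qquad s\ge0 .
\end{equation}

\begin{Th}\label{Tred}
For $q\ge1$ and $0\le p<r<\infty$, on an interval, on the circle, and on the line,
\begin{equation}\label{LP}
C_q^r(p,r)=\sup_{\mu\in\M_q}\frac{\int t^r\,d\mu}{\int t^p\,d\mu}.
\end{equation}
\end{Th}

\subsection{Upper estimate}

The use of the rising sun lemma for sharp estimates on $\BMO$, and the comparison of nested intervals with equal averages in Lemma~\ref{profile} below, go back to Klemes~\cite{Kl}; see also~\cite{Ko}.

\begin{Le}\label{sun}
Let $\|\vf\|_{\BMO^q(I)}\le1$, $s\ge0$, $\lambda>0$, and $s+\lambda\ge|\av{\vf}{I}|$. Then $\int_IK_\lambda((|\vf|-s)_+)\le0$.
\end{Le}

\begin{proof}
By the rising sun lemma, there are disjoint subintervals of $I$ on each of which the average of $\vf$ is $s+\lambda$, and such that $\vf\le s+\lambda$ a.e.\ outside their union $O$. The bound on the norm gives $\int_OK_\lambda(\vf-s)\le0$.

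The function $K_\lambda$ is convex, $K_\lambda(0)=0$, and $K_\lambda(\lambda)=-1$. Hence it is non-negative on $(-\infty,0]$ and non-positive on $[0,\lambda]$. It follows that $K_\lambda((\vf-s)_+)\le\mathbf 1_OK_\lambda(\vf-s)$ a.e. We integrate this inequality and add the same estimate for $-\vf$.
\end{proof}

Let $\vf\ne0$ have norm at most one. On an interval or on the circle, Lemma~\ref{sun} shows that the distribution of $|\vf|$, restricted to $(0,\infty)$, lies in $\M_q$. Its moments are finite by the John--Nirenberg inequality.

On the line, fix $\delta>0$. Let $m_N$ be the average of $\vf$ over $(-N,N)$, and let $\theta_N$ be the density of $\{|\vf|>\delta/2\}$ in this interval. Then $\theta_N\to0$ and
$$|m_N|\le\delta/2+\theta_N|m_N|+\theta_N^{1/2}\|\vf\|_{\BMO}.$$
So $|m_N|\le\delta$ for large $N$, and the distribution of $(|\vf|-\delta)_+$ on $(-N,N)$ satisfies~\eqref{cone}. Letting $N\to\infty$ and then $\delta\to0$, we obtain the inequality ``$\le$'' in~\eqref{LP} for the line as well.

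\subsection{Optimizers}

We call $(\E|X-\E X|^q)^{1/q}$ the \emph{oscillation} of a random variable $X$, or of its law. Truncation from above or below does not increase it (cf.~\cite{SZ}). Indeed, if $Y$ is a truncation of $X$, then $Y$ and $Z=X-Y$ are non-decreasing functions of $X$. Let $\chi$ be the right derivative of $|\cdot|^q$. By convexity,
$$\E|X-\E X|^q\ge\E|Y-\E Y|^q+\Cov\big(\chi(Y-\E Y),Z\big),$$
and the covariance is non-negative by Chebyshev's inequality.

Let $\mu$ be a non-zero finite measure on $(0,\infty)$ with finite moments. Its \emph{profile} is the non-increasing function $\phi\ge0$ on $(0,\infty)$ such that $|\{\phi>t\}|=\mu((t,\infty))$ for $t\ge0$.

\begin{Le}\label{profile}
The $\BMO^q$-norm of a profile $\phi$ is the supremum of its oscillations on the intervals $(0,T)$. It is at most one if $\mu\in\M_q$. If $q=2$ and the norm is attained on $(u,v)$ with $u>0$, then $\phi$ takes at most two values on $(0,v)$, up to a null set.
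\end{Le}

\begin{proof}
Let $\phi$ be non-constant on $J=(u,v)$, $u>0$, and let $m=\av{\phi}{J}$. Choose $T\ge v$ with $\av{\phi}{(0,T)}=m$. Then the average over $J'=(0,T)\setminus J$ is also $m$. Let $l$ be the affine function that agrees with $|t-m|^q$ at $t=\phi(u+)$ and $t=\phi(v-)$. We have $|\phi-m|^q\le l(\phi)$ on $J$ and the reverse inequality on $J'$. Thus,
$$\av{|\phi-m|^q}{J}\le l(m)\le\av{|\phi-m|^q}{J'} .$$
This proves the first assertion, and the case of equality gives the third one.

For the second one, put $s=\phi(T)$ and $\lambda=\av{\phi}{(0,T)}-s$. If $\lambda=0$, then $\phi$ is constant on $(0,T)$. Otherwise the integral in~\eqref{cone} equals $\int_0^T(|\phi-\av{\phi}{(0,T)}|^q-1)$.
\end{proof}

Given a profile $\phi$, consider the function $\phi(x)-\phi(L-x)$ on $(0,L)$. It has zero mean. For large $L$ it has the same norm as $\phi$, since its oscillation is small on the intervals that meet the supports of both terms. This proves Theorem~\ref{Tred} for an interval. It also shows that $C_q(p,r)$ is the best constant for profiles on the half-line.

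\section{Computation of the constant}\label{S3}

Here $q=2$. We compute the supremum in~\eqref{LP}; together with Theorem~\ref{Tred}, this gives Theorem~\ref{T1}.

The measures $\mu_a$ and $\mu^\xi$ belong to $\M_2$. For $\mu_a$, the integral in~\eqref{cone2} vanishes at $s=0$ and for $s\ge a$, and it is convex in $s$ on $[0,a]$. For $\mu^\xi$, it vanishes for $s\le\xi$, because $\frac12(\delta_0+\delta_2)$ and $e^{-t}dt$ have the same moments of orders $0,1,2$. For $s\ge\xi$ the integrand is non-positive on the support of $\mu^\xi$.

Call a function $W$ on $[0,\infty)$ \emph{admissible} if $W(0)=W'(0)=0$ and $W''$ is non-negative, non-decreasing, and of polynomial growth. Then $W(t)=\int(t-s)_+^2\,d\nu(s)$ for a measure $\nu\ge0$ on $[0,\infty)$, and~\eqref{cone2} yields $\int(W-W')\,d\mu\le0$ for $\mu\in\M_2$. For $A>0$ put
$$f(t)=t^r-At^p,\qquad g(t)=e^t\int_t^\infty f(y)e^{-y}\,dy .$$
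To bound the supremum by $A$, it suffices to find an admissible $W$ with $f\le W-W'$ on $(0,\infty)$. Note that
\begin{equation}\label{g}
g-g'=f,\qquad e^{-t}g^{(j)}(t)=\int_t^\infty f^{(j)}(y)e^{-y}\,dy .
\end{equation}

\subsection{The case $p<1$, $r>2$}

In this case $f''>0$, and $f'''$ is first negative and then positive (the negative part is absent if $p=0$). By~\eqref{g}, $g''>0$, and once $g'''$ is non-negative, it stays so. For $a>0$ put $G(a)=\int f\,d\mu_a$. Then
$$G(a)=g(a)-\tfrac a2g'(a),\qquad 2G'(a)=g'(a)-ag''(a),\qquad 2G''(a)=-ag'''(a).$$

\begin{Le}\label{cert}
Suppose that $G(a)=0$ and either $0<a<2$, $G'(a)=0$, $G''(a)\le0$, or $a=2$, $G'(2)\ge0$. Then $f\le W-W'$ for an admissible $W$.
\end{Le}

\begin{proof}
Put $2c=g''(a)$ if $a<2$ and $2c=f'(2)$ if $a=2$. Let $h(t)=c(t^2-2t)-f(t)$. The hypotheses and~\eqref{g} give
$$h(a)=h'(a)=0,\qquad 0<g''(a)\le2c .$$

We claim that $f''(a)\le2c$. If $g'''(a)\ge0$, this follows from $f''=g''-g'''$. Otherwise $a=2$, $A=2^{r-p}$, and $f'''(2)<0$, that is, $r(r-1)(r-2)<p(1-p)(2-p)$. This forces $r<3-p$, whence $f''(2)=\frac12(p+r-1)f'(2)\le2c$.

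Let $b$ be the first point of $[a,\infty)$ where $g'''\ge0$. Then $f''(b)\le g''(b)\le g''(a)\le2c$. Since $f''$ first decreases and then increases, the set $\{h''\ge0\}$ is an interval containing $[a,b]$. On this interval $h\ge0$, because of the double zero at $a$. To the left of it $h$ is concave, and $h(0+)\ge0$. Therefore $h\ge0$ on $(0,b]$, and $h'(b)\ge0$.

Define an admissible $W$ by
$$W''=2c\ \text{ on }[0,b],\qquad W''=g''+2c-g''(b)\ \text{ on }[b,\infty).$$
The $C^1$-function $W-W'-f$ equals $h$ on $(0,b]$. On $(b,\infty)$ its second derivative is $2c-g''(b)\ge0$. Hence it is non-negative.
\end{proof}

Let $A$ be the maximum in the first line of Theorem~\ref{T1}. Then $G\le0$ on $[0,2]$, and $G(a)=0$ at a maximum point $a$. If $a=0$, then $g(t)=O(t)$ as $t\to0$, and
$$2G'(t)=(1-t)\big(g(t)-f(t)\big)+tf'(t)=A(1-p)t^p(1+o(1))>0,$$
which contradicts $G\le0$. So $a>0$, and Lemma~\ref{cert} applies.

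Now take $A=2^{r-p}$. Then $G(2)=0$ and $2G'(2)=2f'(2)-g(2)=2^r(\vartheta(p)-\vartheta(r))$. If this number is non-negative, Lemma~\ref{cert} shows that the maximum equals $2^{r-p}$. If it is negative, then $G$ is positive somewhere, and the maximum is larger.

\subsection{The case $p\le1$, $r\le2$}

For $\mu\in\M_2$ the function $s\mapsto\log\int t^sd\mu$ is convex. Its slope on $[p,r]$ does not exceed its slope on $[1,2]$, which is at most $\log2$ by~\eqref{cone2}. Equality holds for $\mu_2=\delta_2$.

\subsection{The case $p\ge1$, $r\ge2$}

Take $A=\Gamma(r+1)/\Gamma(p+1)$, the value given by $\mu_0$. Then $g(0)=g'(0)=0$ and $g''(0)=-f'(0)\ge0$. If $p\le2$, then $f'''\ge0$, so $g'''\ge0$. If $p>2$, then $e^{-t}g'''(t)$ starts from zero, increases, and then decreases to zero. In both cases $W=g$ is admissible.

\subsection{The case $1<p<r<2$}

Now $f'''$ is first positive and then negative. Extend the family $\mu^\xi$ by $\mu^0=\frac12\delta_2$ and $\mu^\infty=\mu_0$, and let $A$ be the maximum of the ratio of the moments over $[0,\infty]$. The function $G(\xi)=\int f\,d\mu^\xi$ is non-positive, and
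\begin{equation}\label{Gxi}
2e^\xi G'(\xi)=f(\xi)-f(\xi+2)+f'(\xi)+f'(\xi+2)=\frac12\int_0^2y(2-y)f'''(\xi+y)\,dy .
\end{equation}
Fix a zero $\xi$ of $G$. It is finite, since $G'<0$ near infinity. It is positive, since $G(0)=0$ would give $2G'(0)=f'(2)>0$. Hence $G'(\xi)=0$.

Put $W(t)=-e^t\int_0^tf(y)e^{-y}dy$ on $[0,\xi]$, and extend $W$ to a $C^2$-function that is quadratic on $[\xi,\infty)$. The $C^1$-function $h=W-W'-f$ vanishes on $[0,\xi]$. Next,
$$h(\xi)+h(\xi+2)=2W(\xi)-f(\xi)-f(\xi+2)=-2e^\xi G(\xi)=0 .$$
The middle expression in~\eqref{Gxi} vanishes for $f$ and for quadratic polynomials, so it vanishes for $h$. Thus $h$ has double zeros at $\xi$ and $\xi+2$, and $h''$ has two zeros between them.

Since $h'''=-f'''$ on $(\xi,\infty)$, the signs of $h''$ there are $+,-,+$. Consequently, $h\ge0$, $W'''(\xi-)=h''(\xi+)>0$, and $f'''>0$ on $(0,\xi)$. On the latter interval $(e^{-t}W''')'=-e^{-t}f'''<0$, so $W'''>0$. As $W(0)=W'(0)=W''(0)=0$, the function $W$ is admissible.

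\section{On the circle and on the line: proof of Theorem~\ref{Tred}}\label{S4}

We adapt the homogenization of Stolyarov and Zatitskiy~\cite{SZ}, who credit the idea to Nazarov, to general averaging kernels. This will also serve for Theorem~\ref{T3}.

Let $\Phi$ be any radial probability density on $\R^n$, let $X$ have density $\Phi$, and let $\Phi_1$ be the density of one coordinate of $X$. The laws of $\vf(y+tX)$, $y\in\R^n$, $t>0$, will be called the \emph{$\Phi$-laws} of $\vf$. The functions below take values in a fixed finite set, so their laws are points of a simplex, on which the oscillation is continuous.

\begin{Le}\label{glue}
Let $\Omega\subsetneq\R^n$ be open, and let $d$ be the distance to its complement. Let $\Theta\in C^2(\Omega)$ satisfy $|\nabla\Theta|\ge c_1/d$ and $|\nabla^2\Theta|\le c_2/d^2$ with $c_1,c_2>0$. Let $\psi$ be a $1$-periodic function on $\R$ with finitely many values and with law $\rho$ on a period. Put $\vf_M=\psi(M\Theta)$ on $\Omega$, and let $\vf_M$ be a constant $v$ elsewhere.

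As $M\to\infty$, the $\Phi$-laws of $\vf_M$ uniformly approach the union of the segment $[\rho,\delta_v]$ and the set of $\Phi_1$-laws of $\psi$. The law of $\vf_M$ on each bounded component of $\Omega$ tends to $\rho$.
\end{Le}

\begin{proof}
Take any sequence $(M,y,t)$ with $M\to\infty$. Passing to a subsequence, we may assume that $d(y)/t$ either tends to infinity or is bounded.

In the first case, after passing to a further subsequence, the functions
$$\zeta_M(x)=\frac{\Theta(y+tx)-\Theta(y)}{t|\nabla\Theta(y)|}$$
converge in $C^1_{\rm loc}$ to $x\cdot e$ for a unit vector $e$. The change of variables $x\mapsto x+(\zeta_M(x)-x\cdot e)e$ tends to the identity in $C^1_{\rm loc}$. Hence the law of $\zeta_M(X)$ tends to $\Phi_1$ in total variation. Outside an event whose probability tends to zero, $\vf_M(y+tX)$ is $\psi$ evaluated at an affine function of $\zeta_M(X)$. So its law is within $o(1)$ of a $\Phi_1$-law of $\psi$.

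In the second case, fix a small $\eta$ and tile $\Omega$ by Whitney cubes of diameter comparable to $\eta d$. On each cube some derivative $\partial_i\Theta$ is at least of order $1/d$ in modulus and is constant up to a factor $1+O(\eta)$. On each segment crossing the cube in this direction, $M\Theta$ runs over at least a constant times $M\eta$ periods. So the law of $\vf_M$ on the cube is $\rho+O(\eta+(M\eta)^{-1})$. This already gives the last assertion.

For fixed $R$, the cubes meeting the ball $B(y,Rt)$ have diameter $O(\eta t)$. Hence replacing the density of $y+tX$ by its averages over the cubes makes an $L^1$-error that tends to zero with $\eta$, uniformly along the sequence. Therefore all limit points of the laws lie in $[\rho,\delta_v]$.
\end{proof}

Let $\phi$ be the profile of $\mu\in\M_q$, and let $\delta>0$ be small. The step function $\tilde\phi=\delta\lfloor\min(\phi,1/\delta)/\delta\rfloor$ has norm at most $1+\delta$, and $\int\tilde\phi^s\to\int\phi^s$ as $\delta\to0$ for $s=p,r$. Let $v_1>\dots>v_m>v_{m+1}=0$ be its values, and let $\rho_j$ be its law on $\{\tilde\phi\ge v_j\}$, $j\le m$. Every interior point of $[\rho_j,\delta_{v_{j+1}}]$ is the law of $\max(\tilde\phi,v_{j+1})$ on some interval $(0,T)$. So the oscillation is at most $1+\delta$ on this segment.

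We claim that for every $j\le m$ there is a $1$-periodic function whose law on a period is arbitrarily close to $\rho_j$, and for which the supremum of the oscillations of the $\Phi_1$-laws is less than $1+2\delta$. For $j=1$ take the constant $v_1$. For the induction step, write $\rho_{j+1}=\theta\rho_j+(1-\theta)\delta_{v_{j+1}}$. Then apply Lemma~\ref{glue} in dimension one, with the kernel $\Phi_1$, $\Omega=\mathbb Z+(0,\theta)$, $v=v_{j+1}$, and $\Theta$ the periodic extension of $\log\frac{x}{\theta-x}$.

Apply the lemma once more to the function obtained for $j=m$, now with $\Omega=\{0<|x|<1\}\subset\R^n$, $\Theta=\log\frac{|x|}{1-|x|}$, and $v=0$. We arrive at the following statement.

\begin{Prop}\label{transfer}
For every $\mu\in\M_q$ and $\eps>0$ there is a bounded compactly supported function $\vf$ on $\R^n$ whose $\Phi$-laws have oscillation at most $1+\eps$, and such that $\int|\vf|^r/\int|\vf|^p\ge\int t^rd\mu/\int t^pd\mu-\eps$.
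\end{Prop}

With $\Phi=\frac12\mathbf 1_{(-1,1)}$ this proves Theorem~\ref{Tred} for the line. For the circle, take the periodic function $\sum_k(-1)^k\vf(x-kL)$. It has zero mean and, for large $L$, the same norm as $\vf$. Theorems~\ref{Tred} and~\ref{T1} are proved.

\section{The $L^q$-based norms: proof of Theorem~\ref{T2}}\label{S5}

\subsection{A criterion}

Write $\omega=\omega_q$. The oscillation of $\log(1/x)$ on each interval $(0,T)$ is $\omega$. By truncation and Lemma~\ref{profile}, the profile $\log_+(1/x)$ has norm $\omega$. So the inequality ``$\ge$'' in~\eqref{gamma} always holds. Put
$$K(y)=\omega^qK_{1/\omega}(y/\omega)=|y-1|^q-1+(1-\omega^q)y\quad(y\ge0),\qquad K(y)=0\quad(y<0).$$
Let $k$ be the measure $K''$ on $(0,\infty)$. It equals $q(q-1)|y-1|^{q-2}dy$ for $q>1$ and $2\delta_1$ for $q=1$. A hat will denote the Laplace transform. Since $\hat K(1)=0$, we have
$$-z^2\hat K(z)=D(z),\qquad\text{where}\quad D(z)=\kappa-\hat k(z),\quad\kappa=\hat k(1).$$

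The positive measure $U=\sum_{j\ge0}\kappa^{-j-1}k^{*j}$ has transform $1/D$ for $\Re z>1$. Moreover, $\kappa e^{-y}U$ is the renewal measure of the probability measure $e^{-y}k/\kappa$, so its mass on unit intervals is bounded. Let $\II^s$ be the convolution with $y_+^{s-1}/\Gamma(s)$, and let $\II^0$ be the identity. For $1\le p<r$ define
\begin{equation}\label{nu}
\nu_{p,r}=(\II^{p-1}-\II^{r-1})U,\qquad\text{so that}\qquad\hat\nu_{p,r}(z)=\frac{z^{1-p}-z^{1-r}}{D(z)} .
\end{equation}

\begin{Prop}\label{crit}
Let $q\ge1$ and $1\le p<r$. Formula~\eqref{gamma} holds if and only if the measure $\nu_{p,r}$ is non-negative.
\end{Prop}

\begin{proof}
Put $\nu=\nu_{p,r}$ and $f(t)=t^r/\Gamma(r+1)-t^p/\Gamma(p+1)$. Comparing the transforms, we get $K*\nu=f$ and $(K*U)(y)=-y_+$.

Let $\nu\ge0$, and let $\phi$ be a bounded profile of norm at most $\omega$. Lemma~\ref{sun}, applied to $\phi/\omega$ on a long interval, gives $\int K(\phi-s)\le0$ for $s\ge0$. Integration against $\nu$ yields $\int f(\phi)\le0$. The boundedness assumption is removed by truncation, and~\eqref{gamma} follows.

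Conversely, let $\int\chi\,d\nu<0$ for a non-negative $\chi\in C_c^\infty(\R)$. Put $m(t)=\int\chi''(t+y)\,dU(y)$, $t\in\R$. Then $m$ vanishes for large $t$, the function $e^tm(t)$ is bounded, and
$$\int K(t-s)m(t)\,dt=-\int_0^\infty y\chi''(s+y)\,dy=-\chi(s)\le0,\qquad s\in\R .$$
In particular, $c=\int_0^\infty fm=-\int\chi\,d\nu>0$.

For small $\eps>0$, let $\phi$ be the decreasing function on $(0,\infty)$ whose distribution is $(e^{-t}+\eps m(t))\,dt$ on $\R$. Regard $Y=\phi-\phi(T)$ as a random variable on $(0,T)$. Uniformly in $T$, it has density $e^{-y}(1+O(\eps))$ and mean $1+\eta$ with $\eta=O(\eps)$. Also, $\E K(Y)\le0$. Since $\int_0^\infty(|y-1|^q)'e^{-y}dy=\omega^q-1$, we obtain, uniformly in $T$,
$$\E|Y-1-\eta|^q=\E|Y-1|^q+(1-\omega^q)\eta+o(\eps)=\omega^q+\E K(Y)+o(\eps)\le\omega^q+o(\eps).$$
By truncation and Lemma~\ref{profile}, the profile $\phi_+$ has norm at most $\omega+o(\eps)$. As $\int f(\phi_+)=c\eps$, formula~\eqref{gamma} fails.
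\end{proof}

\subsection{Positivity of $\nu_{p,r}$}

On the positive axis $D'>0$, so $z=1$ is a simple zero of $D$ and its only positive zero. The following lemma is proved in the Appendix.

\begin{Le}\label{zeros}
There is $q_0\in(1,\frac32)$ such that for $q\in[q_0,4]$ the function $D$ has no zeros other than $1$ in the half-plane $\Re z>0$. For every other $q\ge1$ it has a zero $z$ with $\Re z>0$ and $|z|\ne1$.
\end{Le}

Let $q\notin[q_0,4]$, and suppose that $\nu_{p,r}\ge0$. The Laplace transform of a positive measure is singular at its abscissa of convergence (Landau's theorem, see~\cite[Ch.~II, \S5]{W}). The fraction in~\eqref{nu} is holomorphic along $(0,\infty)$, so it must be holomorphic in the whole right half-plane. However, it has a pole at the zero given by Lemma~\ref{zeros}. This proves statement~2) of Theorem~\ref{T2}.

Now let $q\in[q_0,4]$ and $\beta=q-1$. By formula~\eqref{Ez} below, $\hat k$ extends holomorphically across the imaginary axis outside the origin. In the closed right half-plane it is asymptotic to a positive multiple of $z^{-\beta}$ at the origin and is $O(|z|^{-\min(1,\beta)})$ at infinity. Put
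$$H(z)=\frac{z-1}{D(z)},\qquad R_j=\nu_{j,j+1},\qquad\text{so that}\quad\hat R_j=z^{-j}H .$$

\paragraph{Large $p$.} The function $H$ is holomorphic and has no zeros for $\Re z>0$, and it is positive on the positive axis. At each boundary point, including $0$ and $\infty$, it either has a finite non-zero limit or is asymptotic to a multiple of a power. Hence $|\arg H|\le N\pi/2$ for an integer $N$, and $\Re H^{1/N}\ge0$. By the Herglotz representation,
$$H^{1/N}(z)=az+\int_{[0,\infty)}\frac{z\,d\sigma(\tau)}{z^2+\tau^2},\qquad a\ge0,\quad\sigma\ge0 .$$
So $z^{-2}H^{1/N}$ is the transform of the non-negative function $a+\int\tau^{-2}(1-\cos\tau y)\,d\sigma(\tau)$. Taking the $N$-th power, we see that $R_j\ge0$ for $j=2N$.

For $q=2$ we have $D=2(z-1)/z$. Thus Theorem~\ref{T1} and Proposition~\ref{crit} show that $(z^{2-p}-z^{2-r})/(z-1)$ is the transform of a positive measure if $1\le p<r$ and $r\ge2$. Multiplying this function by $\hat R_j$, we get
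\begin{equation}\label{shift}
R_j\ge0\quad\Longrightarrow\quad\nu_{p,r}\ge0\ \text{ for }\ j\le p<r,\ r\ge j+1 .
\end{equation}
For $q=4$ we have $D=12(z-1)(z^2+2)/z^3$ and $R_4=(1-\cos\sqrt2y)/24\ge0$. This gives the explicit range in statement~1).

\paragraph{All $p\ge1$.} Keep $j=2N$. We first check that $\nu_{1,j}\ge-cy^\alpha dy$ on $[1,\infty)$ for some $c,\alpha>0$. Choose an integer $l$ with $l\min(1,\beta)>1$, and write $U=U_1+U_2$, where $U_1$ is the sum of the first $l$ terms of the series. The contribution of $U_1$ to $\nu_{1,j}$ is at least $-\II^{j-1}U_1$, which is a function of polynomial growth. The contribution of $U_2$ has the transform $(1-z^{1-j})(\hat k/\kappa)^l/D$. This function is holomorphic for $\Re z>0$, and the integral of its modulus over the line $\Re z=1/y$ is bounded by a power of $y$. The inversion formula on this line gives the required bound.

For $i>j$ the function $R_i=\II^{i-j}R_j$ is non-negative, and it is at least a positive multiple of $y^{i-j-1}$ for large $y$. Since $\nu_{1,m}=\nu_{1,j}+\sum_{j\le i<m}R_i$, there is $y_0$ such that $\nu_{1,m}\ge0$ on $[y_0,\infty)$ for all large integers $m$. On $[0,y_0]$, the density of $k+k*k$ is bounded away from zero, so $U$ dominates a positive multiple of Lebesgue measure. On the same segment $\II^{m-1}U\to0$ uniformly. Therefore $\nu_{1,m}\ge0$ everywhere for some $m>j$.

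By~\eqref{shift}, $\nu_{1,r}=\nu_{1,m}+\nu_{m,r}\ge0$ for $r>m$. Let $r\ge2m$. If $p\ge m$, then $\nu_{p,r}\ge0$ by~\eqref{shift}. If $p<m$, then $\nu_{p,r}=\II^{p-1}\nu_{1,r-p+1}\ge0$. Theorem~\ref{T2} is proved with $r_0=2m$.

\section{Multidimensional case}\label{S6}

In this section $q=2$.

\subsection{Proof of Theorem~\ref{T3}}

We use Theorem~1.7 of~\cite{VZZ} for $p=1$, $r=2$. It states that $\int\psi^2\le2\|\psi\|_\Phi\int|\psi|$ for $\psi\in L^1(\R^n)$.

Let $\|\vf\|_\Phi\le1$ and $\int|\vf|^p<\infty$. The function $\vf_\delta=\min((|\vf|-\delta)_+,1/\delta)$ is bounded and vanishes outside a set of finite measure. Composition with a $1$-Lipschitz function does not increase the variance. So the quoted estimate, applied to $\psi=(\vf_\delta-s)_+$, shows that the distribution of $\vf_\delta$ satisfies~\eqref{cone2}. Hence $\int\vf_\delta^r\le C^r(p,r)\int|\vf|^p$, and we let $\delta\to0$. Sharpness follows from Proposition~\ref{transfer}.

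\subsection{Proof of Theorem~\ref{T4}}

We place a one-dimensional optimizer along a face of the cube and perturb it. To first order, the perturbation will be restricted only by subcubes of approximately one size, and these do not tile the face.

Let $\mu$ be the extremal measure found in Section~\ref{S3}, let $\phi$ be its profile, and let $f(t)=t^r-C^r(p,r)t^p$. Put $\ell=\int t\,d\mu$. In all cases $\int t^2d\mu=2\ell$, whence
\begin{equation}\label{var}
\Var_{(0,T)}\phi=1-(1-\ell/T)^2,\qquad T\ge1 .
\end{equation}
For small $\sigma>0$, put $\psi=\mathbf 1_{(0,\sigma)}$ if $\mu=\mu_2$, and $\psi=\min(\phi,\sigma)$ otherwise.

\begin{Le}\label{pert}
Let $\eta>0$. If $\sigma$ is sufficiently small, then $\int_0^1f'(\phi)\psi>0$ and
$$\sup\big\{\Var_J\phi\colon\ \psi\text{ is not constant on }J,\ \big||J|-\ell\big|\ge\eta\big\}<1 .$$
\end{Le}

\begin{proof}
There are three cases: (a) $\mu=\mu_2$; (b) $\mu=\mu_a$ with $0<a<2$; (c) $\mu=\mu_0$ or $\mu=\mu^\xi$. In case (a) the integral is $\sigma f'(2)>0$. In case (b) it is $\sigma(g'(a)-\frac a2g''(a))=\frac12\sigma ag''(a)>0$. In case (c), $\int f'd\mu$ equals $g'(0)$ or $G(\xi)+G'(\xi)$, so it vanishes. The integral then equals $-\int_0^\sigma(\sigma-t)f'(t)e^{-t}dt$, which is positive because $f'<0$ near zero.

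Put $x_0=\sigma$, $1$, $e^{-\sigma}$ in the three cases respectively. If $\psi$ is not constant on $(u,v)$, then $u\le1$ and $v\ge x_0$; in case (a), moreover, $u\le\sigma$. Suppose that the variance tends to $1$ along a sequence of such intervals. Since $\Var_J\phi\le2\ell/|J|$, a subsequence converges to a segment $[u,v]$. If $u=v$, then $\phi$ has a jump of size at least $2$ at this point, which our restrictions on $u$ and $v$ exclude. So $u<v$ and $\Var_{(u,v)}\phi=1$.

In case (a) this means $u+v=2=\ell$. In the other cases $\phi$ takes infinitely many values on $(0,x_0)$, so $u=0$ by Lemma~\ref{profile}. By~\eqref{var}, either $v=\ell$, or we are in case (c) and $e^{-\sigma}\le v<1=\ell$. In all cases $|v-u-\ell|\le2\sigma$, and it suffices to take $2\sigma<\eta$.
\end{proof}

Fix $L=(N+\frac12)\ell$ with a large integer $N$, and put
$$h(x)=\sin\frac{2\pi x}{\ell}-\frac{\ell}{2\pi L}.$$
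Then $\int_0^Lh=\ell/(2\pi)>0$. On the other hand, there is $\eta>0$ such that $\av{h}{J}\le0$ whenever $||J|-\ell|<\eta$. Choose $\sigma$ by Lemma~\ref{pert} and define on $(0,L)^n$
$$\vf_\eps(x)=\Psi(x_1,x_2)-\Psi(L-x_1,x_2),\qquad\Psi(x_1,x_2)=\phi(x_1)+\eps\psi(x_1)h(x_2).$$
This function has zero mean. Its variance is small on the subcubes that meet the supports of both terms. On any cube $J_1\times\dots\times J_n$ the variance of $\Psi$ equals
$$\Var_{J_1}\phi+2\eps\av{h}{J_2}\Cov_{J_1}(\phi,\psi)+O(\eps^2),$$
uniformly in the cube. The covariance is bounded, and it is non-negative because both functions are non-increasing. Since $|J_2|=|J_1|$, the middle term can be positive only if $\psi$ is not constant on $J_1$ and $||J_1|-\ell|\ge\eta$. By Lemma~\ref{pert}, the whole sum is then less than $1$ for small $\eps>0$. Thus $\|\vf_\eps\|_{\BMO}\le1+O(\eps^2)$.

As $0\le\psi\le\phi$, we may differentiate under the integral sign and get
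$$\int f(|\vf_\eps|)=2\eps L^{n-2}\int_0^Lh\cdot\int_0^1f'(\phi)\psi+o(\eps).$$
So $\int|\vf_\eps|^r/\int|\vf_\eps|^p\ge C^r(p,r)+c\eps$ for some $c>0$ and all small $\eps>0$. Theorem~\ref{T4} follows.

\appendix
\section{Zeros of the function $D$}

We prove Lemma~\ref{zeros}. For $q=1$ the function $D=2(e^{-1}-e^{-z})$ vanishes at $1+2\pi i$. Let $\beta=q-1>0$. Then $D=q(B-E)$, where
\begin{equation}\label{Ez}
E(z)=\frac{\hat k(z)}q=\Gamma(\beta+1)z^{-\beta}e^{-z}+V(z),\qquad V(z)=\int_0^1\beta(1-y)^{\beta-1}e^{-zy}dy,\qquad B=E(1).
\end{equation}
We have $|V|\le1$ for $\Re z\ge0$. The number $V(1)$ exceeds $1/e$, increases with $\beta$, and equals $2/e$ at $\beta=2$. We will also use that $0.88<\Gamma\le1$ on $[1,2]$.

Locally uniformly in $\beta$, the zeros in the closed right half-plane stay away from $0$ and $\infty$. Hence the number $Z(\beta)$ of zeros in the open half-plane is lower semicontinuous, and it can change only when there is a zero $z=i\tau$ with $\tau>0$. The explicit formulas for $q=2$ and $q=4$ give $Z(1)=Z(3)=1$. For $\beta=1$ there are no imaginary zeros, and for $\beta=3$ there is the zero $i\sqrt2$.

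\paragraph{No imaginary zeros for $\frac12\le\beta\le2.6$.}
Suppose that $E(i\tau)=B$. For $0<\beta<1$, the Fourier transform of $|y|^{\beta-1}$ gives
\begin{equation}\label{four}
E(i\tau)=2\Gamma(\beta+1)\cos\tfrac{\pi\beta}2\,\tau^{-\beta}e^{-i\tau}-\beta S,\qquad S=\int_0^\infty(1+y)^{\beta-1}e^{i\tau y}dy .
\end{equation}
Since $(1+y)^{\beta-1}$ is convex and decreasing, $\Re S>0$ and $\Im S>0$. So $e^{-i\tau}$ lies in the open first quadrant, and $\tau>3\pi/2$. As $B\ge2\Gamma(\beta+1)/e$, we get $1/e\le\cos\frac{\pi\beta}2\,(3\pi/2)^{-\beta}$. For $\beta\ge\frac12$ the right-hand side is at most $(3\pi)^{-1/2}<1/e$, a contradiction.

Let $1<\beta\le2$, and put $d=(3-\beta)\pi/2$. The real part of the equation reads
$$B=\Gamma(\beta+1)\tau^{-\beta}\sin(\tau-d)+\Re V(i\tau).$$
Since $B>1$, we have $\tau>d$. Next, $B/\beta\ge(\Gamma(\beta)+1)/e>0.69$, and $\Re V(i\tau)\le\beta/\tau$ by the second mean value theorem. Hence
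$$0.69<\tau^{-\beta}\min(1,\tau-d)+\tau^{-1}.$$
In particular, $\tau<2.9$, so $(\tau-\frac\pi2)\log\tau<\frac\pi2$. This shows that $\tau^{-\beta}(\tau-d)$ increases as $\beta$ grows to $2$ with $\tau$ fixed. Thus $0.69<2/\tau-\pi/(2\tau^2)\le2/\pi$, which is false.

Let $\beta\ge2$, and put $\gamma=(5/2)^{\beta-2}$. Log-convexity and $(\Gamma'/\Gamma)(3)>\log\frac52$ give $\Gamma(\beta+1)\ge2\gamma$, so $B\ge2(1+\gamma)/e$. The number $\Gamma(\beta+1)\tau^{-\beta}e^{-i(\tau+\pi\beta/2)}$ lies in the closed disc of radius $1$ centred at $B$. Considering its modulus and its argument, we find
\begin{equation}\label{nec}
\tau^{-\beta}\ge c(\beta):=\frac1e-\frac{1-2/e}{2\gamma},\qquad
\frac{\pi\beta}2+c(\beta)^{-1/\beta}+\arcsin\frac{e}{2(1+\gamma)}\ge2\pi .
\end{equation}
The functions $-\log c$, $1/\beta$, and $1/(1+\gamma)$ are positive, decreasing, and convex for $\beta\ge2$. So the last sum is convex in $\beta$. It is less than $5.96$ at $\beta=2$ and less than $6.22$ at $\beta=2.6$. Hence~\eqref{nec} fails on $[2,2.6]$, and $Z=1$ on $[\frac12,2.6]$.

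\paragraph{Imaginary zeros move to the right for $\beta\ge2.6$.}
At such a zero,~\eqref{nec} gives $\tau^{-\beta}>0.29$ and $\tau<1.61$. Also $\tau>1$, because $\tau^{-\beta}\le1/e+2/\Gamma(\beta+1)<1$. Put $w(y)=(1-y)^{\beta-1}/\Gamma(\beta)$ and write the equation as
\begin{equation}\label{F}
F(z,\beta):=z^{-\beta}e^{-z}-e^{-1}+\int_0^1w(y)(e^{-zy}-e^{-y})\,dy=0 .
\end{equation}
We have $\int_0^1yw=1/\Gamma(\beta+2)$, $\partial_\beta w\le0$, and $|e^{-zy}-e^{-y}|\le|1-z|y\le1.9y$. The function $\Gamma'/\Gamma^2$ decreases on $[4,\infty)$, $\Gamma(4.6)>13.38$, and $(\Gamma'/\Gamma)(4.6)<1.42$. Therefore $P=-z^\beta e^zF_\beta$ and $Q=-z^\beta e^zF_z$ satisfy
$$\Big|P-\log\tau-\frac{i\pi}2\Big|\le\frac{1.9\cdot1.42}{0.29\cdot13.38}<0.7,\qquad\Big|Q-1+\frac{i\beta}\tau\Big|\le\frac1{0.29\cdot13.38}<0.26 .$$
As $0<\log\tau<0.48$ and $\beta/\tau>1.6$, we get $\Im P>|\Re P|$ and $-\Im Q>|\Re Q|$. So the zero is simple, and $dz/d\beta=-P/Q$ has positive real part.

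Thus $Z$ is non-decreasing on $[2.6,\infty)$ and increases immediately after each $\beta$ with an imaginary zero. Hence $Z=1$ on $[2.6,3]$, and $Z>1$ for $\beta>3$.

\paragraph{Imaginary zeros move to the left for $0<\beta\le\frac12$.}
Here $\tau>3\pi/2$ and $B>0.69$. Formula~\eqref{Ez} implies $E'=-(1+\beta/z)E+\beta/z$. So at a zero $-E'=B+\beta(B-1)/z$, and this number has argument in $(-\pi/4,\pi/4)$. By~\eqref{four},
$$\partial_\beta(B-E)=\Lambda(B+\beta S)+S+\beta\,\partial_\beta S+\partial_\beta B,\qquad\Lambda=\log\tau+\frac\pi2\tan\frac{\pi\beta}2-\frac{\Gamma'}{\Gamma}(\beta+1)>1.5 .$$
Rotating the contour, we get $S=i\int_0^\infty(1+it)^{\beta-1}e^{-\tau t}dt$, whence $|S|\le\tau^{-1}$ and $|\partial_\beta S|\le\tau^{-2}$. Also $\partial_\beta B\ge\Gamma'(1)/e>-0.213$. Thus $\partial_\beta(B-E)$ is the sum of a real number exceeding $0.69\Lambda$ and a term of modulus at most $0.107\Lambda+0.45<0.41\Lambda$. Its argument also lies in $(-\pi/4,\pi/4)$. So the zero is simple, and $dz/d\beta=\partial_\beta(B-E)/E'$ has negative real part.

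Hence $Z$ is non-increasing on $(0,\frac12]$, and it equals $1$ near $\frac12$. As $\beta\to0$, we have $E\to2e^{-z}$ locally uniformly, so $Z>1$ for small $\beta$ by Hurwitz's theorem. We conclude that $\{Z=1\}=[\beta_0,3]$ with $0<\beta_0<\frac12$, and we put $q_0=1+\beta_0$.

\paragraph{The additional zeros are not on the unit circle.}
By symmetry, it suffices to consider $z=e^{i\theta}$ with $0<\theta<\pi/2$. If $\beta<\frac12$, both terms of $E(z)$ in~\eqref{Ez} have negative imaginary part, so $E(z)\ne B$.

Let $\beta>3$ and $\zeta=1-z$, so that $|\zeta|^2=2\Re\zeta$. Equation~\eqref{F} becomes
$$z^{-\beta}e^\zeta=1+u,\qquad u=\int_0^1w(y)e^{1-y}(1-e^{\zeta y})\,dy .$$
We have $\Re(1-e^{\zeta y})\le1-\cos(y\Im\zeta)\le y|\zeta|^2/2$, $|1-e^{\zeta y}|\le y|\zeta|e^y$, and $\int_0^1yw\le1/24$. Hence $\Re u\le e|\zeta|^2/48$ and $|u|\le e|\zeta|/24$. It follows that $|1+u|^2<1+|\zeta|^2\le|z^{-\beta}e^\zeta|^2$, so $z$ is not a zero. Lemma~\ref{zeros} is proved.

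\begin{thebibliography}{99}

\bibitem{Kl} I. Klemes, \emph{A mean oscillation inequality}, Proc. Amer. Math. Soc. \textbf{93} (1985), 497--500.

\bibitem{Ko} A. A. Korenovskii, \emph{On the connection between mean oscillation and exact integrability classes of functions}, Math. USSR-Sb. \textbf{71} (1992), 561--567.

\bibitem{Sl} L. Slavin, \emph{The John--Nirenberg constant of $\BMO^p$, $1\le p\le2$}, arXiv:1506.04969.

\bibitem{SV} L. Slavin, V. Vasyunin, \emph{Sharp $L^p$ estimates on $\BMO$}, Indiana Univ. Math. J. \textbf{61} (2012), 1051--1110.

\bibitem{SV2} L. Slavin, V. Vasyunin, \emph{The John--Nirenberg constant of $\BMO^p$, $p>2$}, St. Petersburg Math. J. \textbf{28} (2017), 181--196.

\bibitem{SlZ} L. Slavin, P. Zatitskii, \emph{Dimension-free estimates for semigroup $\BMO$ and $A_p$}, Indiana Univ. Math. J. \textbf{70} (2021), 2677--2692.

\bibitem{SVZ} D. Stolyarov, V. Vasyunin, P. Zatitskiy, \emph{Sharp multiplicative inequalities with $\BMO$ I}, arXiv:2001.09454.

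\bibitem{SZ} D. Stolyarov, P. Zatitskiy, \emph{Sharp transference principle for $\BMO$ and $A_p$}, arXiv:1908.09497.

\bibitem{VZZ} V. Vasyunin, P. Zatitskiy, I. Zlotnikov, \emph{Sharp multiplicative inequalities with $\BMO$ II}, arXiv:2111.05565.

\bibitem{W} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\bibitem{X} X. Xie, \emph{The John--Nirenberg inequality is dimension-free}, arXiv:2612.49131.

\end{thebibliography}
\end{document}
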